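\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\dee{\mathrm{d}}
\newcommand\conv{\operatorname{conv}}
\newcommand\interior{\operatorname{int}}
\newcommand\flags{\operatorname{Flags}}
\newcommand\volht{\operatorname{Vol}}
\newcommand\ip[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Funk volume as a sum over flags]
{The Funk volume as a sum over flags,\\ and a lower bound on its growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact formula, with one integral for each flag, for the
Holmes--Thompson volume of a ball of any radius in the Funk geometry of a
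polytope. It leads to a convergent expansion at large radius, of which we
compute all the non-decaying terms. The first two are those found by Faifman,
Vernicos, and Walsh.

We then turn to the reverse Bishop--Gromov inequality conjectured by the same
authors. We prove its limiting case: at each radius, Hanner polytopes maximize
the volume per flag among centrally-symmetric polytopes. Every maximizer also
minimizes the Mahler volume, and this settles the symmetric part of a conjecture
of Winter. Finally, we bound the growth rate of the volume from below in an
arbitrary convex body. This gives the conjectured inequality up to a factor that
tends to one exponentially fast with the smaller of the two radii.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how fast balls grow in the Funk geometry of a convex body
$K\subset\R^n$ having the origin in its interior. The forward ball $B_K(R)$ of
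radius $R$ about the origin is the dilate $(1-e^{-R})K$. We write
\[
V_K(R):=\omega_n\volht_K\big(B_K(R)\big),
\]
where $\volht_K$ is the Holmes--Thompson volume and $\omega_n$ is the volume of
the Euclidean unit ball.

Faifman, Vernicos, and Walsh~\cite{FVW} showed that this function connects the
Mahler volume with the combinatorics of polytopes. For small $R$ it is
asymptotic to $|K||K^\circ|R^n$. For a polytope $P$ and large $R$, they
proved~\cite[Theorems 1.2 and 1.5]{FVW} that
\begin{equation}\label{eq:twoterms}
V_P(R)=\frac{|\flags(P)|}{(n!)^2}R^n
+\frac{nR^{n-1}}{(n!)^2}\sum_{f\in\flags(P)}
\log\big(1-\ip{(\mathsf r f)_{n-1}}{f_0}\big)+o(R^{n-1}).
\end{equation}
Here $\mathsf r$ is the complete flip, recalled in section~\ref{sec:prelim}, and
a facet is identified with the corresponding vertex of $P^\circ$.

Our first theorem replaces \eqref{eq:twoterms} with an identity valid at every
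radius. Let $h_F$ denote the support function of a set $F$, and let
\[
\Sigma:=\{s\in\R^n\mid s_0\ge s_1\ge\dots\ge s_{n-1}\ge0\}.
\]
We show in Lemma~\ref{lem:chart} that each flag $f=(f_0,\dots,f_n)$ of $P$
determines a unique continuous function $N_f$ on $\Sigma$ such that
\[
h_P(\xi)=N_f\big(h_P(\xi)-h_{f_0}(\xi),\dots,h_P(\xi)-h_{f_{n-1}}(\xi)\big)
\]
whenever $h_{f_0}(\xi)<\dots<h_{f_n}(\xi)$. It is piecewise linear, and is
computed by an explicit recursion.

\begin{theorem}\label{thm:exact}
For every polytope $P$ with the origin in its interior, and every $R>0$,
\[
V_P(R)=\frac1{n!}\sum_{f\in\flags(P)}
\int_{\{s\in\Sigma\,\mid\,N_f(s)\le e^R-1\}}
\frac{\dee s_0\cdots\dee s_{n-1}}{(1+s_0)\cdots(1+s_{n-1})}.
\]
\end{theorem}

The coordinates used here are those that Winter~\cite{Winter} recently obtained
from pulling triangulations in order to bound the Mahler volume. What we add is
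that, after a radial change of variable, the Funk density becomes a product in
these coordinates, and is the same for all flags of all polytopes.

From the formula one can read off the whole expansion at infinity. For
$0\le k\le n-1$ and $u$ in $U_k:=\{1\ge u_1\ge\dots\ge u_k>0\}$, put
\[
w^f_k:=-\log N_f(1,u_1,\dots,u_k,0,\dots,0).
\]

\begin{theorem}\label{thm:expansion}
For every such polytope $P$, there are functions $a_1,\dots,a_n$, holomorphic
near $0$, such that for all large $R$,
\begin{equation}\label{eq:convergent}
V_P(R)=\frac{|\flags(P)|}{(n!)^2}R^n+\sum_{j=1}^n a_j(e^{-R})\,R^{n-j}.
\end{equation}
In particular, $V_P(R)=Q_P(R)+O(R^{n-1}e^{-R})$ for a polynomial $Q_P$. It is
given by
\[
Q_P(R)=\frac1{n!}\sum_{f\in\flags(P)}
\bigg(\frac{(R+w_0^f)^n}{n!}+\sum_{k=1}^{n-1}\frac{q^f_k(R)}{(n-k)!}\bigg),
\]
where $w^f_0=\log\big(1-\ip{(\mathsf r f)_{n-1}}{f_0}\big)$ and
\[
q^f_k(R):=\int_{U_k}
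\Big((R+\log u_k+w^f_k)^{n-k}-(R+\log u_k+w^f_{k-1})^{n-k}\Big)
\frac{\dee u_1\cdots\dee u_k}{u_1\cdots u_k}.
\]
\end{theorem}

Since $q_k^f$ has degree at most $n-k-1$, this contains \eqref{eq:twoterms}. The
order of the error term is optimal. Indeed, by~\cite[Lemma 3.4]{FVW},
\begin{equation}\label{eq:hanner}
V_H(R)=\frac{2^n}{n!}\big(\log(2e^R-1)\big)^n
\end{equation}
for every Hanner polytope $H$, that is, for every polytope built from centered
segments by taking products, polars, and linear images.

\medskip

Hanner polytopes are the model spaces of the centrally-symmetric theory. It is
proved in~\cite[Theorem 1.3]{FVW} that $V_K(R)\ge V_H(R)$ when $K$ is
unconditional. The same paper proposes the following comparison of growth rates,
which would strengthen that inequality by the ratio of the two Mahler volumes.

\begin{conjecture}[{\cite[Conjecture 10.2]{FVW}}]\label{conj:BG}
If $K=-K$ and $0<r<R$, then
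\begin{equation}\label{eq:BG}
\frac{V_K(R)}{V_K(r)}\ge\frac{V_H(R)}{V_H(r)}.
\end{equation}
\end{conjecture}

The only case we know to have been established is the double limit $r\to0$,
$R\to\infty$. This is Winter's inequality~\cite[Corollary 2]{Winter} for
centrally-symmetric polytopes,
\begin{equation}\label{eq:winter}
|P||P^\circ|\le\frac{2^n}{(n!)^2}|\flags(P)|.
\end{equation}
We prove the limit $R\to\infty$ for each fixed $r$, and determine when it is an
equality.

\begin{theorem}\label{thm:perflag}
Let $P=-P$ be an $n$-dimensional polytope. Then, for every $r>0$,
\begin{equation}\label{eq:perflag}
\frac{V_P(r)}{|\flags(P)|}\le\frac{V_H(r)}{|\flags(H)|}
=\frac{\big(\log(2e^r-1)\big)^n}{(n!)^2}.
\end{equation}
If equality holds here for some $r$, or holds in \eqref{eq:winter}, then
$|\flags(P)|=2^nn!$ and $|P||P^\circ|=4^n/n!$.
\end{theorem}

The recent preprint~\cite{OpenAI} proves that $|K||K^\circ|\ge4^n/n!$ for every
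convex body $K=-K$, with equality only for Hanner polytopes. So these are the
only equality cases of \eqref{eq:perflag} and of \eqref{eq:winter}. This
deduction is our only use of~\cite{OpenAI}. For \eqref{eq:winter}, the
characterization is~\cite[Conjecture 3(i)]{Winter}. It was verified for $n\le4$
and for zonotopes by Jim\'enez Cuevas~\cite{JC}, who points out that it is not an
immediate consequence of Mahler's conjecture.

Combining the last two theorems, we reach finite values of $R$.

\begin{corollary}\label{cor:largeR}
For every polytope $P=-P$, there is an $R_0(P)$ such that \eqref{eq:BG} holds for
$K=P$ whenever $R\ge R_0(P)$ and $0<r<R$.
\end{corollary}

Our last theorem applies at all radii, and to bodies that need be neither
polytopes nor symmetric.

\begin{theorem}\label{thm:growth}
Let $K\subset\R^n$ be a convex body with $0\in\interior K$ and $-K\subset aK$.
Then, for every $R>0$,
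\[
\frac{V_K'(R)}{V_K(R)}\ge\frac{n}{\log\big((1+a)e^R-a\big)}.
\]
In particular, $V_K(R)/\big(R+\log(1+a)\big)^n$ is increasing in $R$.
\end{theorem}

By \eqref{eq:twoterms}, the shift $\log(1+a)$ cannot be lowered for Hanner
polytopes, where $a=1$, or for centered simplices, where $a=n$. When $a=1$, the
bound differs from the conjectured one only by the factor $1-e^{-R}/2$.

\begin{corollary}\label{cor:almost}
If $K=-K$ and $0<r<R$, then
\[
\frac{V_K(R)}{V_K(r)}\ge e^{-n\epsilon(r)}\,\frac{V_H(R)}{V_H(r)},
\qquad\text{where}\quad\epsilon(r):=\min\Big\{\frac13,\frac{e^{-r}}r\Big\}.
\]
\end{corollary}

For $r\ge\log n$ the loss is thus at most $e^{-1/\log n}$, uniformly in $K$ and
$R$. We have not been able to remove it, and we do not prove
Conjecture~\ref{conj:BG} in full.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects the formulas we start from. We prove
Theorem~\ref{thm:exact} in section~\ref{sec:exact} and
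Theorem~\ref{thm:expansion} in section~\ref{sec:expansion}. In
section~\ref{sec:perflag}, we continue the volume analytically in the dilation
ratio, and deduce Theorem~\ref{thm:perflag} and Corollary~\ref{cor:largeR}.
Section~\ref{sec:growth}, which is independent of
sections~\ref{sec:exact}--\ref{sec:perflag}, proves Theorem~\ref{thm:growth} and
Corollary~\ref{cor:almost}. Section~\ref{sec:questions} discusses what remains
open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Funk geometry}
Throughout, we write
\[
\tau:=e^{-R},\qquad\lambda:=1-\tau,\qquad L:=\lambda/\tau=e^R-1.
\]
By definition, $V_K(R)=\int_{\lambda K}|(K-x)^\circ|\,\dee x$. The body
$(K-x)^\circ$ is the image of $K^\circ$ under the map
$\xi\mapsto\xi/(1-\ip x\xi)$, whose Jacobian is $(1-\ip x\xi)^{-n-1}$. It is also
the unit ball of the gauge $h_K-\ip x\cdot$. After rescaling, these two
descriptions give the known formulas (see~\cite{Faifman}
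and~\cite[Lemma 4.1]{FVW})
\begin{align}
V_K(R)&=\int_{\lambda K^\circ}\int_K
\frac{\dee x\,\dee\xi}{(1-\ip x\xi)^{n+1}}\label{eq:projective}\\
&=\frac{\lambda^n}{n!}\int_K\int_{\R^n}
e^{-h_K(\xi)+\lambda\ip x\xi}\,\dee\xi\,\dee x.\label{eq:laplace}
\end{align}
A map of the same kind takes simplices to simplices. Hence, for a simplex $S$
whose vertices $v_0,\dots,v_n$ satisfy $\ip{v_i}\xi<1$,
\begin{equation}\label{eq:simplex}
\int_S\frac{\dee x}{(1-\ip x\xi)^{n+1}}
=\frac{|S|}{\prod_{i=0}^n(1-\ip{v_i}\xi)}.
\end{equation}

\subsection{Faces and flags}
A flag of $P$ is a chain of faces $f_0\subset\dots\subset f_n=P$ with
$\dim f_i=i$. We identify $f_0$ with a point. The proper faces $g_i$ of the
complete flip $g=\mathsf r f$ are obtained recursively: $g_0$ is the endpoint of
$f_1$ other than $f_0$, and $g_i$ is the facet of $f_{i+1}$ that contains
$g_{i-1}$ and differs from $f_i$.

Call $\xi$ \emph{generic} if it takes distinct values at the vertices of $P$.
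Given such a $\xi$ and a flag $f$, let $v_i$ be the vertex of $f_i$ at which
$\xi$ is largest, and put $S_f(\xi):=\conv\{v_0,\dots,v_n\}$. Define
\[
\Omega_f:=\{\xi\in\R^n\mid h_{f_0}(\xi)<\dots<h_{f_n}(\xi)\}.
\]
A generic $\xi$ lies in $\Omega_f$ exactly when $v_i\notin f_{i-1}$ for all
$i\ge1$. The simplices $S_f(\xi)$ with $\xi\in\Omega_f$ cover $P$ and have
disjoint interiors; they form a \emph{pulling triangulation}. This follows by
induction on the dimension, because a polytope splits into pyramids, with a given
vertex as apex, over the facets that miss this vertex.

\section{The volume as a sum over flags}\label{sec:exact}

For a flag $f$, define
$\Phi_f(\xi):=\big(h_P(\xi)-h_{f_i}(\xi)\big)_{i=0}^{n-1}$. The injectivity in the
next lemma is due to Winter~\cite{Winter}. We also need the inverse map, up to
the boundary of $\Sigma$. By convention, $s_n:=0$.

\begin{lemma}\label{lem:chart}
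The map $\Phi_f$ is a bijection from $\Omega_f$ to $\interior\Sigma$. Its inverse
extends to a continuous, piecewise linear, positively homogeneous map
$\xi_f\colon\Sigma\to\R^n$ such that $\Phi_f\circ\xi_f$ is the identity. The
function $N_f:=h_P\circ\xi_f$ is positive on $\Sigma\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $1\le i\le n$, let $W_i$ be the set of vertices of $f_i$ not in $f_{i-1}$.
Choose a basis $e_1,\dots,e_n$ such that $e_1,\dots,e_i$ span the same subspace as
$f_i-f_0$, and $e_i$ points from $f_{i-1}$ towards $f_i$. Each $v\in W_i$ is then
of the form $f_0+\sum_{j\le i}c_j(v)e_j$, with $c_i(v)>0$.

Given $s\in\Sigma$, define $\xi=\xi_f(s)$ by the recursion
\[
\ip{e_i}\xi:=\min_{v\in W_i}\frac1{c_i(v)}
\Big(s_0-s_i-\sum_{j<i}c_j(v)\ip{e_j}\xi\Big).
\]
This map is continuous, piecewise linear, and positively homogeneous. The
recursion is equivalent to
\begin{equation}\label{eq:chart}
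\max_{v\in W_i}\ip{v-f_0}\xi=s_0-s_i,\qquad\text{for $1\le i\le n$}.
\end{equation}
The right-hand side is non-negative and non-decreasing in $i$, so
$h_{f_i}(\xi)-\ip{f_0}\xi=s_0-s_i$ for all $i$. Therefore $\Phi_f(\xi)=s$, and
$\xi\in\Omega_f$ if $s\in\interior\Sigma$.

Conversely, let $\xi\in\Omega_f$ and $s:=\Phi_f(\xi)$. Then $s\in\interior\Sigma$,
and the maximum of $\xi$ over $f_i$ is attained in $W_i$. So \eqref{eq:chart}
holds, and $\xi=\xi_f(s)$. Lastly, if $s\ne0$, then $\xi_f(s)\ne0$, and so
$N_f(s)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In \eqref{eq:projective}, split the inner integral along the pulling
triangulation defined by $\xi$, and apply \eqref{eq:simplex}. This gives
\[
V_P(R)=\sum_{f\in\flags(P)}\int_{\Omega_f\cap\{h_P\le\lambda\}}
\frac{|S_f(\xi)|\,\dee\xi}{\prod_{i=0}^n\big(1-h_{f_i}(\xi)\big)}.
\]
Near a generic $\xi$, the coordinates of $\Phi_f$ are the linear functions
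$\ip{v_n-v_i}\cdot$, so its Jacobian is $n!\,|S_f(\xi)|$. By
Lemma~\ref{lem:chart}, the term belonging to $f$ equals
\[
\frac1{n!}\int_{\{N_f\le\lambda\}}
\frac{\dee s}{\prod_{i=0}^n\big(1-N_f(s)+s_i\big)}.
\]
Now substitute $t:=s/(1-N_f(s))$. This maps $\{N_f\le\lambda\}$ bijectively to
$\{N_f\le L\}$. On each cone where $N_f$ is linear, its Jacobian is
$(1-N_f(s))^{-n-1}$. Since $s_n=0$, the denominator equals
$(1-N_f(s))^{n+1}\prod_{i<n}(1+t_i)$, and the result follows.
\end{proof}

Rescaling by $L$, we may also write the formula as
\begin{equation}\label{eq:rescaled}
V_P(R)=\frac1{n!}\sum_{f\in\flags(P)}\int_{A_f}
\prod_{i=0}^{n-1}\frac{\dee s_i}{s_i+1/L},
\qquad A_f:=\{s\in\Sigma\mid N_f(s)\le1\}.
\end{equation}
Each $A_f$ is a finite union of polytopes with disjoint interiors.

\section{The expansion at large radius}\label{sec:expansion}

We first determine the shape of the expansion, and afterwards its polynomial
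part. The induction in the next lemma is the classical one for polylogarithmic
integrals; see Aomoto~\cite{Aomoto}.

\begin{lemma}\label{lem:polylog}
Let $A$ be a polytope in $[0,\infty)^d$. For small $\varepsilon>0$,
\[
F(\varepsilon):=\int_A\prod_{i=1}^d\frac{\dee s_i}{s_i+\varepsilon}
=c\log^d\varepsilon+\sum_{j<d}b_j(\varepsilon)\log^j\varepsilon,
\]
where $c$ is a constant and the $b_j$ are holomorphic near $0$.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial, and so is the case $\dim A<d$. Otherwise,
$F(\varepsilon)$ is the integral of a fixed function over the translate
$A+\varepsilon(1,\dots,1)$. Hence $F'(\varepsilon)$ is a sum over the facets $B$ of
$A$ of the terms
\[
\gamma\int_B\frac{\dee\sigma}{\prod_i(s_i+\varepsilon)},
\qquad\text{with }\gamma:=\sum_i\nu_i,
\]
where $\nu$ is the outer unit normal of $B$ and $\sigma$ is surface measure. We may
discard the facets with $\gamma=0$. On $B$ we have
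$\sum_i\nu_i(s_i+\varepsilon)=\beta+\gamma\varepsilon$ for a constant $\beta$, so the
term equals
\[
\frac\gamma{\beta+\gamma\varepsilon}\sum_i\int_B
\frac{\nu_i\,\dee\sigma}{\prod_{j\ne i}(s_j+\varepsilon)}.
\]
Up to sign, the $i$th integral is one of the original type in dimension $d-1$,
taken over the projection of $B$ along the $i$th axis. The prefactor is either
$1/\varepsilon$ or holomorphic near $0$.

By induction, $F'$ is therefore a sum of terms
$c_j\varepsilon^{-1}\log^j\varepsilon$ and $b(\varepsilon)\log^j\varepsilon$, with
$j<d$, with $c_j$ constant, and with $b$ holomorphic near $0$. Integrating these
gives the stated form.
\end{proof}

\begin{lemma}\label{lem:flip}
For every flag $f$, we have
$w_0^f=\log\big(1-\ip{(\mathsf r f)_{n-1}}{f_0}\big)$.
\end{lemma}

\begin{proof}
Let $\xi:=\xi_f(1,0,\dots,0)$ and $g:=\mathsf r f$. By \eqref{eq:chart}, we have
$\ip{f_0}\xi=h_P(\xi)-1$, and $\xi$ attains the value $h_P(\xi)$ on every $W_i$. We
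claim that the face of $f_{i+1}$ on which $\xi$ is maximal is $g_i$. This is clear
for $i=0$. If it holds for $i-1$, then the face in question contains $g_{i-1}$ and
a point outside $f_i$, but does not contain $f_0$. So it is a facet of $f_{i+1}$
containing $g_{i-1}$ and different from $f_i$, as claimed.

Thus $\xi$ is $h_P(\xi)$ times the vertex $g_{n-1}$ of $P^\circ$, and
$1=h_P(\xi)\big(1-\ip{g_{n-1}}{f_0}\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Apply Lemma~\ref{lem:polylog} to \eqref{eq:rescaled}, with
$\varepsilon=\tau/(1-\tau)$. Since $\log\varepsilon=-R-\log(1-\tau)$, we get an
expansion of the form \eqref{eq:convergent}, with some constant in front of $R^n$.
In view of Lemma~\ref{lem:flip}, it remains to show that $V_P(R)-Q_P(R)$ tends to
zero.

Fix a flag and drop it from the notation. The function $N$ is Lipschitz and
bounded away from zero on the compact set $\Sigma\cap\{s_0=1\}$. Hence
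\begin{equation}\label{eq:lip}
|w_k|\le C\qquad\text{and}\qquad|w_k-w_{k-1}|\le Cu_k.
\end{equation}
Integrating $\dee u_1\cdots\dee u_{k-1}/(u_1\cdots u_{k-1})$ with $u_k$ fixed gives
$\log^{k-1}(1/u_k)/(k-1)!$. So \eqref{eq:lip} shows that the integral defining
$q_k$ converges absolutely.

Let $J_k$ be the integral of $\prod_i(1+s_i)^{-1}$ over the set of $s\in\Sigma$ with
$N(s_0,\dots,s_k,0,\dots,0)\le L$. Then $J_{n-1}$ is the integral appearing in
Theorem~\ref{thm:exact}, while
\[
J_0=\frac{\log^n(1+Le^{w_0})}{n!}=\frac{(R+w_0)^n}{n!}+O(R^{n-1}e^{-R}).
\]

Let $1\le k\le n-1$ and $j:=n-1-k$. In both $J_k$ and $J_{k-1}$, integrate out
$s_{k+1},\dots,s_{n-1}$, which produces the factor $\log^j(1+s_k)/j!$. Then put
$s_i=e^tu_i$ for $0\le i\le k$, with $u_0:=1$. We get
\[
J_k-J_{k-1}=\frac1{j!}\int_{U_k}\int_{\log L+w_{k-1}}^{\log L+w_k}G\,\dee t\,
\frac{\dee u_1\cdots\dee u_k}{u_1\cdots u_k},
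\]
where
\[
G:=\log^j(1+e^tu_k)\prod_{i=0}^k\frac{e^tu_i}{1+e^tu_i}.
\]
If $G$ is replaced by $(t+\log u_k)^j$, the right-hand side becomes
$q_k(\log L)/(n-k)!$. By \eqref{eq:lip}, $e^t$ is comparable to $L$ on the domain of
integration. As $u_i\ge u_k$ for all $i\le k$, it follows that, for large $R$,
\[
\big|G-(t+\log u_k)^j\big|\le
\begin{cases}
CR^j/(Lu_k),&\text{if $u_k\ge1/L$},\\
C\big(1+|\log(Lu_k)|\big)^j,&\text{if $u_k\le1/L$}.
\end{cases}
\]
The interval of integration in $t$ has length at most $Cu_k$. So the error made in
the replacement is at most a constant times
\[
\frac{R^j}L\int_{1/L}^1\log^{k-1}\frac1u\,\frac{\dee u}u
+\int_0^{1/L}\big(1+|\log(Lu)|\big)^j\log^{k-1}\frac1u\,\dee u
=O\Big(\frac{R^{n-1}}L\Big).
\]
Finally, $\log L=R+O(e^{-R})$. Summing over $k$ and over the flags finishes the
proof.
\end{proof}

As an illustration, a centered simplex has $N_f(s)=(s_0+\dots+s_{n-1})/(n+1)$ for
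every flag. For the triangle, this gives
\[
Q_P(R)=\frac32(R+\log3)^2-3\int_0^1\frac{\log(1+u)}u\,\dee u
=\frac32(R+\log3)^2-\frac{\pi^2}4.
\]

\section{The volume per flag}\label{sec:perflag}

In this section $P=-P$, and we write
\[
\rho:=\log(2e^R-1)=\log(1+2L)=\log\frac{1+\lambda}{1-\lambda},
\qquad c_0:=\frac{|\flags(P)|}{(n!)^2}.
\]
Since $|\ip x\xi|\le h_P(\xi)$ for $x\in P$, the right-hand side of
\eqref{eq:laplace} is a holomorphic function $\mathcal V_P(\lambda)$ on the strip
$|\operatorname{Re}\lambda|<1$. The key to the equality cases is that its limit
along the imaginary axis does not depend on $P$. Oscillatory integrals with a
universal value also appear in Berndtsson's treatment~\cite{Berndtsson} of
Kuperberg's bound on the Mahler volume.

The following lemma is of a kind familiar from the theory of polyhedral Fej\'er
means.

\begin{lemma}\label{lem:wiener}
The Fourier transform of $e^{-h_P}$ is integrable.
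\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m$ be the vertices of $P$, and let $\chi$ be the indicator function
of $[-1,1]$. The numbers $\ip{v_j}\xi$ have maximum $h_P(\xi)$ and minimum
$-h_P(\xi)$. Hence $k:=(1-h_P)_+$ satisfies
\begin{align*}
2k(\xi)&=\int_\R\prod_{j=1}^m\chi\big(t-\ip{v_j}\xi\big)\,\dee t\\
&=\frac1{(2\pi)^{m-1}}\int_{y_1+\dots+y_m=0}
e^{i\ip{\sum_jy_jv_j}\xi}\prod_{j=1}^m\frac{2\sin y_j}{y_j}\,
\dee y_1\cdots\dee y_{m-1}.
\end{align*}
The last integral converges absolutely by Young's convolution inequality, because
$(\sin y)/y$ lies in $L^{m/(m-1)}(\R)$. The second equality then follows by
mollifying $\chi$.

So $k$ is the Fourier transform of a finite measure. Since $k$ is integrable, the
inversion theorem shows that $\hat k$ is, up to normalization and reflection, the
density of this measure. Thus $\hat k\in L^1$. To conclude, note that
\[
e^{-h_P(\xi)}=\int_0^\infty k(\xi/t)\,te^{-t}\,\dee t,
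\]
and that dilating a function does not change the $L^1$ norm of its Fourier
transform.
\end{proof}

\begin{proposition}\label{prop:imaginary}
As $\mu\to+\infty$, we have $\mathcal V_P(i\mu)\to(2\pi i)^n/n!$.
\end{proposition}

\begin{proof}
Let $g(y):=\int e^{-h_P(\xi)+i\ip y\xi}\,\dee\xi$. Then
$\mathcal V_P(i\mu)=(i^n/n!)\int_{\mu P}g(y)\,\dee y$. By Lemma~\ref{lem:wiener} and
Fourier inversion, the integral tends to $(2\pi)^ne^{-h_P(0)}=(2\pi)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perflag}]
We write $R$ for the radius. For $\xi=\xi_f(s)$, symmetry gives
$s_0=h_P(\xi)-\ip{f_0}\xi\le2N_f(s)$. So $A_f$ is contained in
$\Sigma\cap\{s_0\le2\}$. Let $E_f$ be its complement in this set. The integral of
$\prod_i(s_i+1/L)^{-1}$ over $\Sigma\cap\{s_0\le2\}$ is $\rho^n/n!$. Therefore, by
\eqref{eq:rescaled},
\begin{equation}\label{eq:deficit}
D(R):=c_0\rho^n-V_P(R)=\frac1{n!}\sum_{f\in\flags(P)}\int_{E_f}
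\prod_{i=0}^{n-1}\frac{\dee s_i}{s_i+1/L}\ \ge\ 0.
\end{equation}
Together with \eqref{eq:hanner} and $|\flags(H)|=2^nn!$, this is
\eqref{eq:perflag}. Dividing by $L^n$ and letting $R\to0$, we also get
\begin{equation}\label{eq:deficit0}
2^nc_0-|P||P^\circ|=\frac1{n!}\sum_{f\in\flags(P)}|E_f|.
\end{equation}

Suppose that equality holds in \eqref{eq:perflag} at some radius, or in
\eqref{eq:winter}. Then every $E_f$ is a null set, and so $D$ vanishes identically.
By analytic continuation,
\[
\mathcal V_P(\lambda)=c_0\Big(\log\frac{1+\lambda}{1-\lambda}\Big)^n
\]
throughout the strip. At $\lambda=i\mu$, the logarithm is $2i\arctan\mu$, which tends
to $i\pi$. Proposition~\ref{prop:imaginary} now gives $c_0=2^n/n!$. Hence
$|\flags(P)|=2^nn!$, and $|P||P^\circ|=4^n/n!$ by \eqref{eq:deficit0}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:largeR}]
Put $\delta:=D/\rho^n$. Inequality \eqref{eq:BG} says that $\delta(R)\le\delta(r)$.
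This is trivial if all the $E_f$ are null, so assume that they are not. By
\eqref{eq:deficit} and \eqref{eq:deficit0}, the function $D$ is then positive and
increasing, and $\delta$ extends to a positive continuous function on $[0,\infty)$.

The expansion \eqref{eq:convergent} may be differentiated term by term. So there is
a polynomial $p$, of degree $d<n$, such that $D-p$ and $D'-p'$ are
$O(R^{n-1}e^{-R})$. As $D$ is positive and increasing, $p$ is non-zero, with positive
leading coefficient. It follows that $\delta\to0$, and that
\[
\rho^{n+1}\delta'=\rho D'-n\rho'D=\big(d-n+o(1)\big)\,p(R).
\]
Thus $\delta$ is decreasing on some interval $[R_1,\infty)$. It suffices to take
$R_0\ge R_1$ with $\delta(R_0)\le\min_{[0,R_1]}\delta$.
\end{proof}

\section{A lower bound on the growth rate}\label{sec:growth}

The idea is to integrate the density in \eqref{eq:laplace} against a Hamiltonian
vector field that does not point out of $K\times\R^n$. The Hamiltonian is the value
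of a linear program. Its optimal bases give a subdivision depending on $x$;
subdivisions that vary with a point are also central to~\cite{Winter}
and~\cite{OpenAI}.

Let $K$ and $a$ be as in Theorem~\ref{thm:growth}, and fix $R>0$. Write $h:=h_K$ and
\[
\rho:=\log\frac{1+a\lambda}{1-\lambda}=\log\big((1+a)e^R-a\big),
\qquad E(x,\xi):=e^{-h(\xi)+\lambda\ip x\xi}.
\]
For $t\in[-a,1]$, define
\[
\Lambda(t):=\log\frac{1+a\lambda}{1-\lambda t}\ge0,
\qquad\psi(t):=(1-\lambda t)\Lambda(t)-\tau\rho t.
\]

\begin{lemma}\label{lem:profile}
We have $\psi(1)=0$, and $\psi\ge0$ on $[-a,1]$. Moreover, for $t\in[-a,1]$ and
$z\le1$,
\[
\lambda\psi(t)+(z-\lambda t)\psi'(t)\ge(\lambda-\tau\rho)z-\lambda^2t.
\]
\end{lemma}

\begin{proof}
We compute that $\psi'=\lambda-\tau\rho-\lambda\Lambda$, which is decreasing. So $\psi$
is concave, with $\psi(1)=0$ and $\psi(-a)=a\tau\rho>0$. Also,
$\psi-t\psi'=\Lambda-\lambda t$. Hence the two sides of the inequality differ by
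$\lambda(1-z)\Lambda(t)$, which is non-negative.
\end{proof}

\begin{lemma}\label{lem:hamiltonian}
With integrals taken over $K\times\R^n$, we have
\[
\iint\big((\lambda-\tau\rho)h(\xi)-\lambda^2\ip x\xi\big)E\le0.
\]
\end{lemma}

\begin{proof}
Any $K$ can be approximated by polytopes $P$ with
$K\subset P\subset(1+\varepsilon)K$, and these satisfy $-P\subset(1+\varepsilon)aP$.
By dominated convergence, we may therefore assume that $K$ is a polytope. Let
$b_1,\dots,b_m$ be the vertices of $K^\circ$. For $x\in K$, the numbers
$t_j:=\ip{b_j}x$ lie in $[-a,1]$. Define
\begin{align*}
\mathcal H(x,\xi)
&:=\max\big\{\ip y\xi\mid\ip{b_j}y\le\psi(t_j)\text{ for all $j$}\big\}\\
&\phantom{:}=\min\Big\{\sum_jp_j\psi(t_j)\Bigm|p_j\ge0,\ \sum_jp_jb_j=\xi\Big\}.
\end{align*}
The two expressions agree by linear programming duality. The first program is
feasible because $\psi\ge0$, and the second because the $b_j$ positively span
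$\R^n$.

The feasible vectors $y$ are uniformly bounded. The minimum is attained at a vector
$p$ supported on a linearly independent set of the $b_j$, so that $|p|\le C|\xi|$.
Hence $\mathcal H$ is locally Lipschitz, with gradient $O(1+|\xi|)$. At a point where
it is differentiable, and for any optimal $y$ and $p$,
\begin{equation}\label{eq:gradients}
\nabla_\xi\mathcal H=y,\qquad\nabla_x\mathcal H=\sum_jp_j\psi'(t_j)\,b_j.
\end{equation}
Indeed, keeping $y$ fixed gives a smooth minorant of $\mathcal H(x,\cdot)$ that touches
it at $\xi$. Keeping $p$ fixed gives a smooth majorant of $\mathcal H(\cdot,\xi)$ that
touches it at $x$.

Let $\|x\|:=\max_jt_j$ be the gauge of $K$. Let $\eta$ be equal to $1$ on
$[0,1-2\varepsilon]$, equal to $0$ on $[1-\varepsilon,1]$, and affine in between. Put
$\varphi:=\eta(\|x\|)E$. This function is Lipschitz and vanishes near $\partial K$. It
decays exponentially in $\xi$, together with its gradient. So
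\begin{equation}\label{eq:liouville}
\iint\big(\ip{\nabla_\xi\mathcal H}{\nabla_x\varphi}
-\ip{\nabla_x\mathcal H}{\nabla_\xi\varphi}\big)=0.
\end{equation}
For smooth $\mathcal H$ this is integration by parts, and our case follows by
mollification.

Almost everywhere, $v:=\nabla h(\xi)$ is a vertex of $K$ with $\ip v\xi=h(\xi)$, and
the gradient of $\|x\|$ is a vertex $b_*$ of $K^\circ$ with $\ip{b_*}x=\|x\|$. Put
$z_j:=\ip{b_j}v\le1$. By \eqref{eq:gradients} and $\ip y\xi=\sum_jp_j\psi(t_j)$, the
integrand of \eqref{eq:liouville} is
\[
\eta'(\|x\|)\ip{b_*}y\,E
+\eta(\|x\|)\,E\sum_jp_j\big(\lambda\psi(t_j)+(z_j-\lambda t_j)\psi'(t_j)\big).
\]
We have $\sum_jp_jz_j=h(\xi)$ and $\sum_jp_jt_j=\ip x\xi$. By Lemma~\ref{lem:profile},
the sum in the second term is thus at least
$(\lambda-\tau\rho)h(\xi)-\lambda^2\ip x\xi$.

The first term is supported where $\|x\|\ge1-2\varepsilon$. There we have
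$-1/\varepsilon\le\eta'\le0$ and $\ip{b_*}y\le\psi(\|x\|)\le C\varepsilon$. So this term
is at least $-CE$ on a layer of width $O(\varepsilon)$, and its integral is at least
$-O(\varepsilon)$. Letting $\varepsilon\to0$ in \eqref{eq:liouville} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The exponent of $E$ is positively homogeneous in $\xi$, so
\[
\iint\big(h(\xi)-\lambda\ip x\xi\big)E=n\iint E.
\]
Lemma~\ref{lem:hamiltonian} therefore reads $n\lambda\iint E\le\tau\rho\iint hE$.
Differentiating \eqref{eq:laplace}, with $\dee\lambda/\dee R=\tau$, we get
\[
V_K'(R)=\frac{\tau\lambda^{n-1}}{n!}\iint\big(n+\lambda\ip x\xi\big)E
=\frac{\tau\lambda^{n-1}}{n!}\iint hE\ \ge\ \frac n\rho\,V_K(R).
\]
The last assertion follows because $\rho<R+\log(1+a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
Take $a=1$, and put $M:=V_K/V_H$. Since $\rho'=1+e^{-\rho}$, Theorem~\ref{thm:growth}
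and \eqref{eq:hanner} give $(\log M)'\ge-ne^{-\rho}/\rho$. The function $\rho$ is
increasing, and $\int_r^\infty e^{-\rho}\,\dee R=\log(1+e^{-\rho(r)})$. Hence
\begin{equation}\label{eq:tail}
\frac1n\log\frac{M(R)}{M(r)}\ge-\frac{\log(1+e^{-\rho(r)})}{\rho(r)}\ge-\frac{e^{-r}}r,
\end{equation}
where we have used that $\rho(r)\ge r$.

For $r\ge\log3$, the middle term of \eqref{eq:tail} is at least $-\log(6/5)/\log5$.
For smaller radii we use symmetry. It allows us to replace $e^{\lambda\ip x\xi}$ by
$\cosh(\lambda\ip x\xi)$ in \eqref{eq:laplace}, so $V_K/\lambda^n$ is non-decreasing. On
the interval $(0,\log3]$, the quotient $\rho/(2\lambda)$ increases from $1$ to
$\frac34\log5$. So, on any subinterval, $\frac1n\log M$ decreases by at most
$\log(\frac34\log5)$. It remains to note that
\[
\log\big(\tfrac34\log5\big)+\frac{\log(6/5)}{\log5}<0.31<\frac13.\qedhere
\]
\end{proof}

\section{Remaining questions}\label{sec:questions}

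Conjecture~\ref{conj:BG} is equivalent to the inequality
$V_K'/V_K\ge n(1+e^{-\rho})/\rho$, while Theorem~\ref{thm:growth} gives $n/\rho$. When
$K$ is a segment, the missing amount is exactly the boundary term discarded in the
proof of Lemma~\ref{lem:hamiltonian}. In general one would need a lower bound on the
sum of this term and the slack in Lemma~\ref{lem:profile}.

The gap is widest at small radii. There the conjecture predicts that
\[
\frac1{|K||K^\circ|}\int_K\int_{K^\circ}\ip x\xi^2\,\dee\xi\,\dee x
\ge\frac{2n}{3(n+1)(n+2)},
\]
and our method gives no information about this average.

We have also left aside the non-symmetric part of~\cite[Conjecture 1.1]{FVW}, which
asks whether the centered simplex minimizes $V_K(R)$ at every radius.
Theorem~\ref{thm:exact} turns it into a question about the sets $A_f$. The function
$\sum_f\mathbf 1_{A_f}$ need not dominate its counterpart for the simplex pointwise,
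as the square shows, so an answer along these lines would have to use the weight.

\end{document}
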